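\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\LS}{\textbf{LS}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\var}{\mathrm{var}}
\begin{document}

\title{Exponential Capacity of an Odorant Discriminator: the Exact Threshold for Linear Separability of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity of the odorant discriminator of Caticha, Palo Tejada, Lancet and Domany. In this model a linear threshold element, fed by $N$ saturating sensory neurons, must tell one target odorant from $p$ background odorants at all concentrations between $H_{min}$ and $H_{max}$. Simulations had indicated a critical number $p_c=\alpha_cN$. We prove that for every fixed range $p_c$ is exponential in $N$, and we calculate the exponent exactly. It is set by the target at its highest concentration and the background at its lowest, and it is attained by explicit weights. For ranges that span at least a factor of two we locate $p_c$, for a typical given target, up to a power of $N$, and show that the finite size scaling function is Gaussian with $\nu=2$. The exponent decays as $\ln H_{max}/H_{max}^2$. If the range grows with $N$, the capacity is superpolynomial precisely when $H_{max}\ll\sqrt N$. It is at most linear when $H_{max}\ge\sqrt{N\ln N}$, the regime of the published scaling fits.
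\end{abstract}

\section{Introduction}

An animal has to recognize a smell whether its source is near or far. The signal it works with is the activity of several hundred types of sensory neurons, and this activity depends on the concentration of an odorant as well as on its identity. As the concentration rises the receptors saturate, and the responses to different odorants come to resemble one another. The receptor affinity distribution (RAD) model \cite{RAD} makes this difficulty quantitative by treating the affinities of receptors for odorants as independent random variables.

Caticha, Palo Tejada, Lancet and Domany \cite{CPLD} asked how much of the task can be done by a single secondary neuron with $N$ such inputs. The neuron should respond to one target odorant, and to none of $p$ background odorants, throughout a range of concentrations. Each odorant traces a curve in the space of responses, so this is a question about the Linear Separability (\LS) of curves. From simulations with $N\le30$ they concluded that separation fails at $p_c=\alpha_cN$, with $\alpha_c$ decreasing towards $2$ as the range is widened. In this paper we treat the same model analytically and find a different law.

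The mathematical background has two branches. One begins with Cover's capacity $2N$ for randomly labelled points \cite{Cover} and with Gardner's calculation \cite{Gardner}, which shows that capacity grows when one label is rare. Chung, Lee and Sompolinsky \cite{CLS} extended the replica method to manifolds, including sparsely labelled ones. Their manifolds lie in independent Gaussian subspaces of fixed dimension, and $p/N$ is kept finite.

The other branch concerns the separation of \emph{one} point from a random sample. Here the sample can be exponentially large \cite{BF,GT,GGMT}. Dyer, F\"uredi and McDiarmid \cite{DFM} found the exact exponent for the cube by means of the Cram\'er transform. Their method has been extended, at leading exponential order, to broad classes of symmetric product measures \cite{GG,Pafis1,BP1}. For uniform measures on convex bodies Pafis \cite{Pafis2} recently located the threshold up to a power of the dimension, by combining an estimate of half-space probabilities with a theorem of Hayakawa, Lyons and Oberhauser \cite{HLO}. Our upper bound follows the same plan.

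An exponential law for \emph{points} is therefore known. It does not give the capacity for \emph{curves}. One hyperplane through the origin must now serve a continuum of concentrations. Each concentration has its own distribution of responses, and the responses along a curve are strongly correlated. We know of no earlier calculation of this capacity.

The model and an explicit learning rule are described in Sec.~2. In Sec.~3.1 we show that this rule handles whole curves at essentially the cost of one endpoint of each. In Sec.~3.2 we show that no other weights do substantially better, using a converse to Chernoff's bound that holds uniformly in the weights. Secs.~3.3 and 3.4 give the scaling function and the behavior at high concentrations, and Sec.~4 discusses the meaning and the limits of the results.

\begin{quote}
The main result is eq.~(\ref{eq:I}). For any fixed range of concentrations $p_c=e^{NI+o(N)}$, with an explicit exponent $I>0$. In particular $\alpha_c$ is infinite. The capacity can be linear only if the maximal concentration grows at least as fast as $\sqrt N$.
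\end{quote}

\section{Computational Model}

\subsection{The discrimination task as a separation of curves}

We keep the model of \cite{CPLD} and abbreviate $a=H_{min}$, $b=H_{max}$, with $0<a\le b<\infty$. The target has index $\mu=0$ and the background odorants have $\mu=1,2,\dots$. The affinities $K_i^\mu>0$, $i=1,\dots,N$, are independent with common distribution $\psi$. At concentration $H$ the responses are
\begin{equation}
S_i^\mu(H)=f(K_i^\mu H),\qquad f(x)=\frac{x}{1+x}.
\end{equation}
The distribution used in \cite{CPLD} is
\begin{equation}
\psi(K)=Ke^{-K^2/2}.
\label{eq:psi}
\end{equation}
We specialize to it in Sec.~3.3. Until then $\psi$ may be any positive density on $(0,\infty)$.

The problem with $p$ background odorants is \LS\ if some $\mathbf w\in\mathbb R^N$ satisfies
\begin{equation}
\mathbf w\cdot\mathbf S^0(H)>0,\qquad \mathbf w\cdot\mathbf S^\mu(H)<0\quad(\mu=1,\dots,p),\qquad\text{for all }H\in[a,b].
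\label{eq:LS}
\end{equation}
Let $p_c$ be the smallest $p$ for which this fails. It is a random variable, and the probability of \LS\ is $P(p,N)=\Pr(p_c>p)$. We write $P_0(p,N)$ for the same probability conditioned on the affinities of the target. Our question is the following.
\begin{quote}
\textit{How does $p_c$ grow with $N$, and what is the limiting form of $P(p,N)$?}
\end{quote}

Averages are denoted by $\av{\cdot}$. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$. The symbols $O_P$ and $o_P$ denote orders of magnitude in probability.

\subsection{The learning rule}

Two random variables play a special role,
\[
X=f(aK),\qquad Y=f(bK).
\]
They are the responses at the two ends of the range. Let $m=\av X$ and $s^2=\var(X)$, and put $Y_i=S_i^0(b)$. Define
\begin{equation}
\Lambda(t)=\ln\av{e^{tX}},\qquad R(x)=\max_t\,[\,tx-\Lambda(t)\,],\qquad 0<x<1 .
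\end{equation}
The Cram\'er transform $R$ is smooth, strictly convex and nonnegative, with $R(m)=R'(m)=0$ and $R''(m)=1/s^2$. The maximum is attained at $t=R'(x)$. Since $X$ has no atom at $0$ or $1$, $R$ diverges at both ends of the interval.

A hyperplane through the origin does not distinguish a vector from its positive multiples. We therefore look for the multiple of $\mathbf S^0(b)$ that a dilute background odorant imitates most easily:
\begin{equation}
J_N(c)=\sum_{i=1}^NR(cY_i),\qquad J_N=\min_{0<c<1/\max_iY_i}J_N(c).
\end{equation}
The function $J_N(c)$ is strictly convex and diverges at both ends, so it has a unique minimizer $c_N$. Its derivative is negative for $c\le m$, so $c_N>m$. The learning rule is
\begin{equation}
w_i=R'(c_NY_i).
\label{eq:rule}
\end{equation}
It uses one presentation of the target and the statistics of the background, but no individual background odorant. The weight $w_i$ increases with $K_i^0$. From $J_N'(c_N)=0$ and $R(c_NY_i)=c_Nw_iY_i-\Lambda(w_i)$ we obtain
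\begin{equation}
\sum_iw_iY_i=0,\qquad \sum_i\Lambda(w_i)=-J_N .
\label{eq:stat}
\end{equation}

\section{Analytical Results}

There are two sources of randomness, the target and the background. We first hold the target fixed and bound $P_0(p,N)$ from both sides, for every finite $N$. We then average over the target and let $N\to\infty$.

\subsection{Which concentrations matter}

The following statement holds for any distribution of positive affinities, with or without a density. We write $\|\mathbf v\|_1=\sum_i|v_i|$.

\begin{quote}
\textbf{Result 1.} \textit{Let $v_i$ be a nondecreasing function of $K_i^0$, with $\sum_iv_iY_i=0$. Then}
\begin{equation}
1-P_0(p,N)\le p\,\bigl[1+\|\mathbf v\|_1\ln(b/a)\bigr]\exp\sum_i\Lambda(v_i).
\label{eq:lower}
\end{equation}
\textit{For the rule (\ref{eq:rule}) the last factor is $e^{-J_N}$.}
\end{quote}

The proof has three steps.

\begin{enumerate}
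\item \emph{The target is hardest to accept at $H=b$.} The weights change sign at most once, so there is a $\kappa>0$ with $v_i(K_i^0-\kappa)\ge0$ for all $i$. For $H\le b$ the ratio
\[
r(K)=\frac{f(HK)}{f(bK)}=\frac{H(1+bK)}{b(1+HK)}
\]
is nondecreasing in $K$. Hence
\[
\mathbf v\cdot\mathbf S^0(H)=\sum_iv_iY_i\,\bigl[r(K_i^0)-r(\kappa)\bigr]\ge0 .
\]

\item \emph{The background is hardest to reject at $H=a$.} Put $m(H)=\av{f(HK)}$ and rescale the responses to a common mean,
\[
g_H(K)=\frac{m}{m(H)}\,f(HK),\qquad \av{g_H}=m,\qquad g_a(K)=X .
\]
For $H>a$ the ratio $g_H/g_a$ is continuous and decreasing in $K$. Since the means agree, it equals $1$ at some $\kappa'$, and $g_a-g_H$ has the sign of $K-\kappa'$. Let $\varphi(x)=e^{tx}$, with $t$ of either sign. This function is convex and $\varphi'(g_H(K))$ is nondecreasing in $K$. Therefore
\[
\varphi(g_a)-\varphi(g_H)\ \ge\ \varphi'(g_H)\,(g_a-g_H)\ \ge\ \varphi'\bigl(g_H(\kappa')\bigr)\,(g_a-g_H).
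\]
The right side has mean zero. (This is the single crossing criterion of Karlin and Novikoff \cite{KN}.) We conclude that
\begin{equation}
\av{e^{tg_H(K)}}\le e^{\Lambda(t)}\qquad\text{for all real $t$ and all }H\ge a .
\label{eq:order}
\end{equation}

\item \emph{The continuum costs only a prefactor.} For one background odorant let $F(H)=\sum_iv_i\,g_H(K_i^\mu)$. It has the sign of $\mathbf v\cdot\mathbf S^\mu(H)$. The quantity $H\partial_H\ln f(HK)=1/(1+HK)$ lies in $[0,1]$. So does $Hm'(H)/m(H)$, which is a weighted average of it. Also $0<g_H\le1$, because $m(H)\ge m$. It follows that $|H\partial_Hg_H|\le1$, and so
\[
\max_{a\le H\le b}e^{F(H)}\le e^{F(a)}+\|\mathbf v\|_1\int_a^be^{F(H)}\,\frac{dH}{H}.
\]
By (\ref{eq:order}) and independence, $\av{e^{F(H)}}\le\exp\sum_i\Lambda(v_i)$ for every $H$. Apply Markov's inequality and sum over $\mu$. The probability that $\mathbf v\cdot\mathbf S^\mu(H)\ge0$ for some $1\le\mu\le p$ and some $H\in[a,b]$ is then at most the right side of (\ref{eq:lower}).
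\end{enumerate}

Outside this event the background fields are bounded away from zero, by compactness. Adding a small positive constant to all weights keeps them negative and makes the target field strictly positive. Thus (\ref{eq:LS}) holds. The last sentence of Result~1 is eq.~(\ref{eq:stat}), and the proof is complete.

Result 1 already excludes a linear capacity, even for Hebbian weights. Take $v_i=4(cY_i-m)$ with the least squares value $c=m\sum_iY_i/\sum_iY_i^2\ge m$. Then $\sum_iv_iY_i=0$ and $\sum_i v_i^2\le16Nm^2$, so $\|\mathbf v\|_1\le4N$. Hoeffding's inequality $\Lambda(t)\le mt+t^2/8$ \cite{Hoeffding} gives
\[
\sum_i\Lambda(v_i)\le-2\sum_i(cY_i-m)^2\le-m^2\sum_{j\le N/2}(Y_{2j}-Y_{2j-1})^2 .
\]
Now average over the target, and let each of the $p+1$ odorants take its turn as target. The probability that \emph{every} odorant can be given its own discriminating neuron is at least
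\begin{equation}
1-p(p+1)\bigl[1+4N\ln(b/a)\bigr]\gamma^{\lfloor N/2\rfloor},\qquad \gamma=\av{e^{-m^2(Y_1-Y_2)^2}} .
\label{eq:bulb}
\end{equation}
Here $\gamma<1$ unless $\psi$ is concentrated at one point.

\subsection{Bounding the probability $P_0(p,N)$ from above}

If a positive multiple $\mathbf x$ of $\mathbf S^0(b)$ lies in the convex hull of $\mathbf S^1(a),\dots,\mathbf S^p(a)$, the problem is not \LS.\footnote{The range in \cite{CPLD} is the open interval. This changes none of our bounds. Separation on $(a,b)$ implies weak separation at the endpoints, which is impossible when $\mathbf x$ is interior to the hull. Since the responses have a density, $\mathbf x$ is almost surely not on its boundary.} These $p$ vectors are independent copies of $\mathbf X=(X_1,\dots,X_N)$, whose components are independent copies of $X$. The half-space depth of $\mathbf x$ is
\[
q(\mathbf x)=\inf_{\mathbf u\ne0}\Pr\bigl(\mathbf u\cdot(\mathbf X-\mathbf x)\ge0\bigr).
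\]
We use Theorem 14 of \cite{HLO}, which holds for any random vector in $\mathbb R^N$:
\begin{equation}
p\ge\frac{3N}{q(\mathbf x)}\quad\Longrightarrow\quad\Pr(\mathbf x\in\text{convex hull of $p$ independent copies})>1-2^{-N}.
\label{eq:HLO}
\end{equation}

We need a lower bound on $q(\mathbf x)$. Precise bounds are known for log-concave measures \cite{BC,Pafis2}, and for product measures at points in a small cube about the center \cite{BP2}. Our $X$ need not be log-concave, and our point is not confined to such a cube. We use instead the following converse to Chernoff's bound.

\begin{quote}
\textbf{Result 2.} \textit{Let $Z=Z_1+\dots+Z_N$ be a sum of independent bounded variables. Suppose that $Z_i\le z_i$ and $\Pr(Z_i=z_i)\ge\epsilon_i>0$. Then}
\begin{equation}
\Pr(Z\ge0)\ \ge\ \frac{1}{4\sum_i\epsilon_i^{-1}}\ \inf_{\theta\ge0}\av{e^{\theta Z}} .
\label{eq:converse}
\end{equation}
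\end{quote}

If $\sum_iz_i<0$ the infimum is zero. If $\Pr(Z\ge0)\ge1/2$ there is nothing to prove, since the right side is at most $1/4$. In the remaining case $0<\Pr(Z\ge0)<1/2$. Let $Q_\theta$ be the product measure with density $e^{\theta Z}/\av{e^{\theta Z}}$. The probability $Q_\theta(Z\ge0)$ is continuous in $\theta$ and tends to $1$ as $\theta\to\infty$. Choose $\theta>0$ so that it equals $1/2$.

Draw two independent samples $(Z_i)$ and $(Z_i')$ from $Q_\theta$. As in the usual proof of the Efron--Stein inequality \cite{ES}, pass from one to the other by changing one coordinate at a time:
\[
T_j=\sum_{i\le j}Z_i'+\sum_{i>j}Z_i .
\]
With probability $1/4$ we have $T_0<0\le T_N$. In that case some $j$ satisfies $T_{j-1}<0\le T_j\le T_{j-1}-Z_j+z_j$. Each intermediate vector has law $Q_\theta$, so
\[
\frac14\le\sum_jQ_\theta\bigl(Z<0\le Z-Z_j+z_j\bigr).
\]
On the event $Z<0$ the density of $Q_\theta$ is at most $1/\av{e^{\theta Z}}$. By independence, $\Pr(Z\ge0)\ge\epsilon_j\Pr(Z-Z_j+z_j\ge0)$. The $j$th term is therefore at most $\Pr(Z\ge0)/(\epsilon_j\av{e^{\theta Z}})$, which proves (\ref{eq:converse}).

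The variable $X$ has no atoms, so we shall create them by truncation. Define
\[
\rho(x)=\min\Bigl\{\Pr\bigl(X\le\tfrac x2\bigr),\ \Pr\bigl(X\ge\tfrac{1+x}2\bigr)\Bigr\}>0 .
\]
At $t=R'(x)$ we have $1\ge e^{-R(x)}=\av{e^{t(X-x)}}\ge\rho(x)\,e^{|t|\min(x,1-x)/2}$. Hence
\begin{equation}
R(x)\le\ln\frac1{\rho(x)},\qquad |R'(x)|\le\frac{2\ln(1/\rho(x))}{\min(x,1-x)} .
\label{eq:Rbound}
\end{equation}

\begin{quote}
\textbf{Result 3.} \textit{For every $\mathbf x\in(0,1)^N$,}
\begin{equation}
q(\mathbf x)\ge\frac{\exp[-\sum_iR(x_i)]}{16N\sum_i\rho(x_i)^{-3}} .
\label{eq:depth}
\end{equation}
\textit{Consequently, for any $0<c<1/\max_iY_i$,}
\begin{equation}
p\ge48N^2e^{J_N(c)}\sum_i\rho(cY_i)^{-3}\quad\Longrightarrow\quad P_0(p,N)\le2^{-N}.
\label{eq:upper}
\end{equation}
\end{quote}

Fix $\mathbf u$ and consider a coordinate with $u_i\ge0$. Write $x=x_i$, $\rho=\rho(x)$ and $\epsilon_i=\rho^3/(2N)$. Choose $\ell$ with $\Pr(X\ge\ell)=\epsilon_i$, and put $\tilde X=\min(X,\ell)$. Note that $\ell\ge(1+x)/2$. We claim that
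\begin{equation}
\av{e^{t(\tilde X-x)}}\ge\Bigl(1-\frac1{2N}\Bigr)e^{-R(x)}\qquad\text{for all }t\ge0 .
\label{eq:trunc}
\end{equation}
If $e^{t(1-x)}\ge\rho^{-2}$, the left side is at least $\rho\,e^{t(1-x)/2}\ge1$. Otherwise it is at least
\[
\av{e^{t(X-x)}}-\epsilon_ie^{t(1-x)}\ge e^{-R(x)}-\frac{\rho}{2N},
\]
and $\rho\le e^{-R(x)}$ by (\ref{eq:Rbound}). This proves the claim. For a coordinate with $u_i<0$ we truncate from below instead. The same argument, applied to $1-X$ and $1-x$, gives (\ref{eq:trunc}) for $t\le0$.

Set $Z_i=u_i(\tilde X_i-x_i)$. Then $Z_i\le u_i(X_i-x_i)$, and $Z_i$ takes its largest value with probability at least $\epsilon_i$. By (\ref{eq:trunc}), $\av{e^{\theta Z}}\ge\frac12\exp[-\sum_iR(x_i)]$ for all $\theta\ge0$. Result~2 now gives (\ref{eq:depth}). Taking $x_i=cY_i$ in (\ref{eq:HLO}) gives (\ref{eq:upper}).

\subsection{The exponent and finite size scaling}

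From now on $\psi$ is the distribution (\ref{eq:psi}). We denote the standard normal distribution function by $\Phi$.

\begin{quote}
\textbf{Result 4.} \textit{For fixed $0<a\le b<\infty$, in probability,}
\begin{equation}
\frac{\ln p_c}{N}\ \longrightarrow\ I(a,b)=\inf_{0<c<1}\int_0^\infty R\Bigl(\frac{c\,bK}{1+bK}\Bigr)\psi(K)\,dK ,
\label{eq:I}
\end{equation}
\textit{and $0<I<\infty$. If $b\ge2a$, the infimum is attained at a unique $c_*$, and $V=\var\,R(c_*Y)$ is positive and finite. In that case, with high probability,}
\begin{equation}
N^{-2}e^{J_N}\le p_c\le N^7e^{J_N},
\label{eq:poly}
\end{equation}
\textit{and}
\begin{equation}
P(p,N)\to\Phi\bigl(-y/\sqrt V\bigr)\qquad\text{when}\qquad\Bigl(\frac{\ln p}{N}-I\Bigr)N^{1/2}\to y .
\label{eq:FSS}
\end{equation}
\end{quote}

We proceed in four steps. The estimates of the first step are uniform in $b\ge a$, and will be used again in the Appendix.

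\begin{enumerate}
\item \emph{The prefactors are polynomial.} Fix $\bar c\in(m,1)$, and let $C$ denote constants that depend only on $a$ and $\bar c$. Since $\Pr(X\le x/2)\ge1-e^{-x^2/(8a^2)}$, we have $\rho(x)\ge x^2/C$ for $0<x\le\bar c$. Put $L=\ln(e/Y)$. By (\ref{eq:Rbound}),
\begin{equation}
\rho(cY)^{-1}\le CY^{-2},\qquad R(cY)+Y|R'(cY)|\le CL\qquad(m\le c\le\bar c).
\label{eq:dom}
\end{equation}
Now $1/Y\le1+1/(aK)$, and the right side has finite moments of every order below $2$. Thus $\av{L^2}$, $\av{L/Y}$ and $\av{Y^{-3/2}}$ are at most $C$.

Because $c_N>m$, a negative weight in (\ref{eq:rule}) satisfies $|w_i|\le|R'(mY_i)|$, and this bound has mean at most $C$. The positive weights belong to the larger $Y_i$. By (\ref{eq:stat}) their sum cannot exceed the absolute sum of the negative ones. Hence $\av{\|\mathbf w\|_1}\le CN$. Result~1, with $p=\lfloor N^{-2}e^{J_N}\rfloor$, shows that with high probability
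\begin{equation}
p_c\ge N^{-2}e^{J_N},\qquad\text{provided }\ln(b/a)=o(N).
\label{eq:pl}
\end{equation}
Next, $\sum_iY_i^{-6}\le(\sum_iY_i^{-3/2})^4=O_P(N^4)$. By (\ref{eq:upper}) and (\ref{eq:dom}), with high probability
\begin{equation}
p_c\le N^7\exp\min_{m\le c\le\bar c}J_N(c).
\label{eq:pu}
\end{equation}

\item \emph{The case of an interior minimum.} Let $G(c)=\av{R(cY)}$, so that $I=\inf G$. Values $c<m$ can be ignored, since $R(cY)>R(mY)$ there. By (\ref{eq:dom}), $G$ is finite and continuously differentiable on $[m,1)$. Its derivative $G'(c)=\av{YR'(cY)}$ is strictly increasing, and $G'(m)<0$. Hoeffding's inequality gives $R(x)\ge2(x-m)^2$, and therefore
\[
I\ge2m^2\,\var(Y)/\av{Y^2}>0 .
\]

Suppose that $G'(c_*)=0$ for some $c_*<1$. The law of large numbers, applied to $J_N'$ on either side of $c_*$, gives $c_N\to c_*$ in probability. With $\bar c>c_*$, eqs.~(\ref{eq:pl}) and (\ref{eq:pu}) become (\ref{eq:poly}). By convexity,
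\[
0\le J_N(c_*)-J_N\le|c_N-c_*|\,|J_N'(c_*)|=o_P(\sqrt N),
\]
since $J_N'(c_*)$ is a sum of independent centered terms of finite variance. Hence
\[
\ln p_c=\sum_iR(c_*Y_i)+o_P(\sqrt N).
\]
The variance $V$ is finite by (\ref{eq:dom}). It is positive because $Y$ has a density and $R$ takes each value at most twice. The central limit theorem gives (\ref{eq:I}) and (\ref{eq:FSS}).

\item \emph{The minimum is interior when $b\ge2a$.} Let $k(x)=x/[a(1-x)]$. The density of $X$ is $\phi(x)=a^{-2}x(1-x)^{-3}e^{-k(x)^2/2}$, and
\[
1+x\phi'(x)/\phi(x)=2+3ak-k^2-ak^3 .
\]
Integrate the derivative of $x\phi(x)e^{tx}$ over $(0,1)$. The boundary terms vanish, and we find
\[
t\Lambda'(t)=\av{k^2-2+a(k^3-3k)}_t ,
\]
where the average is taken with density $\phi(x)e^{tx-\Lambda(t)}$. We have $k^3-3k\ge k^3/2-3$ for $k\ge0$, and both $k^2$ and $k^3$ are convex in $x$. At $t=R'(x)$ the tilted mean $\Lambda'(t)$ equals $x$, so Jensen's inequality gives
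\[
xR'(x)\ge k(x)^2-2+a\bigl[k(x)^3/2-3\bigr].
\]
Put $x=Y$, for which $k(Y)=\lambda K$ with $\lambda=b/a\ge2$. Using monotone convergence, $\av{K^2}=2$ and $\av{K^3}=3\sqrt{\pi/2}$, we obtain
\[
\lim_{c\uparrow1}G'(c)=\av{YR'(Y)}\ge2\lambda^2-2+3a\Bigl(\tfrac12\sqrt{\pi/2}\,\lambda^3-1\Bigr)>0 .
\]
So $G'$ has a zero in $(m,1)$, and step 2 applies.

\item \emph{The remaining case.} Suppose that $G'<0$ on all of $[m,1)$. Only (\ref{eq:I}) has to be proved. Its upper half follows from (\ref{eq:pu}) and the law of large numbers, on letting $\bar c\uparrow1$. For the lower half, note that $c_N$ exceeds any fixed $c<1$ with high probability, while $c_N<1/\max_iY_i\to1$. Thus $c_N\to1$ in probability. The function $R_T(x)=\max_{|t|\le T}[tx-\Lambda(t)]$ has Lipschitz constant $T$ and increases to $R$ as $T\to\infty$. Hence
\[
\frac{J_N}{N}\ge\frac1N\sum_iR_T(Y_i)-T|c_N-1|\ \longrightarrow\ \av{R_T(Y)} .
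\]
As $T\to\infty$ this limit increases to $\av{R(Y)}$, which is at least $I$ by the convexity of $G$ on $[m,1]$. Eq.~(\ref{eq:pl}) completes the proof.
\end{enumerate}

There is thus a sharp transition, as proposed in \cite{CPLD}, but its control parameter is $\ln p/N$. In this variable the scaling exponent is $\nu=2$, and the limiting probability at the critical point is $1/2$. To leading order the width of the transition comes entirely from the choice of target.

The simulations of \cite{CPLD} represented each curve by $N^2$ random concentrations. Our upper bound uses only $\mathbf S^0(b)$ and the vectors $\mathbf S^\mu(a)$, while our lower bound holds for the whole curves. So for $b\ge2a$, one well chosen concentration per odorant gives the same capacity as the continuum, up to a power of $N$.

\subsection{Breakdown of the exponential law at high concentrations}

When $b$ is large the target saturates nearly all receptors, and $\mathbf S^0(b)$ is almost parallel to the mean background response. The next statement, proved in the Appendix, describes how the capacity is lost.

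\begin{quote}
\textbf{Result 5.} \textit{Fix $a$ and put $A=m^2/(2s^2)$. As $b\to\infty$,}
\begin{equation}
I(a,b)=A\,\frac{\ln b+O(1)}{b^2}.
\label{eq:sat}
\end{equation}
\textit{Now let $b=b_N\to\infty$ together with $N$.}

\textit{(i) If $b=o(\sqrt N)$, then $\ln p_c=(1+o_P(1))\,AN\ln b/b^2$, and $p_c$ exceeds any fixed power of $N$ with high probability.}

\textit{(ii) If $b\ge\eta\sqrt N$ for some fixed $\eta>0$, then $p_c\le N^{C(a,\eta)}$ with high probability.}

\textit{(iii) If $b\ge\sqrt{N\ln N}$, then $p_c\le C(a)N$ with high probability.}
\end{quote}

The limits of large $N$ and large $b$ therefore do not commute. The variable that governs the crossover is $N\ln b/b^2$.

This suggests why the simulations looked linear. The scaling fits in \cite{CPLD} were made for $b=50$, $70$ and $100$, with $N\le30$. For these values $\sqrt{N\ln N}<11$ and $N\ln b/b^2<0.05$. The data lie well inside the range of parameters in (iii), whereas the extrapolation to $N\to\infty$ at fixed $b$ leaves that range. The argument given in \cite{CPLD} for $\alpha_c\to2$ treats the target as indistinguishable from the mean response, which amounts to taking $b\to\infty$ first.

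\section{Summary and Discussion}

A neuron that is selective for one odorant at all concentrations needs only simple connections in the RAD model. It should be excited by the receptors that bind its target strongly and inhibited by those that bind it weakly. The two contributions should balance at the highest concentration to be met. The target is then accepted at every lower concentration, and the chance of a false alarm is exponentially small in the number of receptor types.

Hopfield \cite{Hopfield} stressed that a large receptor repertoire permits olfactory algorithms that would fail in low dimension. Tyukin et al.\ \cite{brain} showed that a threshold neuron in high dimension can select one stimulus from very many, when the stimuli are points. We have found what remains of this selectivity when invariance to concentration is required. The capacity is $e^{NI+o(N)}$, the exponent (\ref{eq:I}) is attained by the rule (\ref{eq:rule}), and no weights attain a larger one. By (\ref{eq:bulb}), an assembly of such neurons can identify every member of an exponentially large set of odorants, for any nondegenerate distribution of positive affinities.

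The price of saturation is high, however. By (\ref{eq:sat}), the number of receptor types needed for a given large value of $\ln p_c$ grows as $H_{max}^2/\ln H_{max}$. For the example $N=300$, $H_{max}=50$ of \cite{CPLD}, the crossover variable is about $0.5$. Our results replace the scaling law proposed there, but they do not show that its numerical estimate is far off at that particular size.

Some questions remain open. We have not optimized the powers of $N$ in (\ref{eq:poly}). In regime (iii) we have only an upper bound, and for the whole assembly eq.~(\ref{eq:bulb}) gives only a lower bound on the exponent. Like \cite{CPLD}, we have assumed noiseless neurons, independent affinities and one odorant at a time.

\vspace{1cm}
\centerline{\textbf{APPENDIX}}
\vspace{0.5cm}

Here we prove Result 5. Let $D=1-Y=1/(1+bK)$ be the distance from saturation, and let $D_i=1-Y_i$. We have $\av D\le\av{1/K}/b=O(1/b)$. The substitution $z=bK$ gives
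\begin{align*}
\av{D^2}&=\frac1{b^2}\int_0^\infty\frac{z\,e^{-z^2/(2b^2)}}{(1+z)^2}\,dz=\frac{\ln b+O(1)}{b^2},\\
\av{D^4}\le\av{D^3}\le\av{D^3L}&\le\frac1{b^2}\int_0^\infty\frac{z\ln(e+e/z)}{(1+z)^3}\,dz=O(b^{-2}).
\end{align*}
In particular, by Chebyshev's inequality,
\begin{equation}
\sum_iD_i^2=\frac{N\ln b}{b^2}+O_P\Bigl(\frac N{b^2}+\frac{\sqrt N}b\Bigr).
\label{eq:D2}
\end{equation}

\emph{The minimizer tends to $m$.} Fix any $\bar c\in(m,1)$. By (\ref{eq:dom}) and dominated convergence, $G'(\bar c)\to R'(\bar c)>0$ as $b\to\infty$. Hence $c_*\to m$. The terms of $J_N'(\bar c)$ have uniformly bounded variance, so $m<c_N<\bar c$ with high probability when $b_N\to\infty$. Thus $c_N\to m$ in probability, and (\ref{eq:pu}) reads $p_c\le N^7e^{J_N}$.

\emph{Expansion of $J_N$.} For an upper bound take $c=m$. Taylor's theorem for $D\le1/2$, and (\ref{eq:dom}) for $D>1/2$, give
\begin{equation}
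R(mY)\le AD^2+CD^3L .
\label{eq:Rup}
\end{equation}
For a lower bound, Taylor's theorem near $m$ and $R\ge0$ elsewhere give
\[
R(x)\ge\frac{(x-m)^2}{2s^2}-C|x-m|^3\qquad(0<x<1).
\]
Write $c=m+\delta$ with $\delta\ge0$. Then $cY-m=\delta Y-mD$, and $|cY-m|^3\le\delta^3Y^2+D^3$. For $\delta$ below a constant that depends only on $a$, it follows that
\[
R(cY)\ge AD^2-\frac{m\delta}{s^2}D+\frac{\delta^2}{4s^2}Y^2-CD^3 .
\]
Sum over $i$ at $c=c_N$, and minimize the right side over $\delta$. With high probability,
\begin{equation}
J_N\ge A\sum_iD_i^2-2A\,\frac{(\sum_iD_i)^2}{\sum_iY_i^2}-C\sum_iD_i^3 .
\label{eq:Rlow}
\end{equation}
The same calculation at $c=c_*$, with averages in place of sums, bounds $I$ from below. Together with (\ref{eq:Rup}) and the moments above, this proves (\ref{eq:sat}).

For the sums, Markov's inequality gives $\sum_iD_i=O_P(N/b)$ and $\sum_iD_i^3\ln(e/Y_i)=O_P(N/b^2)$. Also $\sum_iY_i^2\ge N/2$ with high probability. Eqs.~(\ref{eq:D2})--(\ref{eq:Rlow}) then yield
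\begin{equation}
J_N=A\,\frac{N\ln b}{b^2}+O_P\Bigl(\frac N{b^2}+\frac{\sqrt N}b\Bigr).
\label{eq:JN}
\end{equation}

\emph{Parts (i) and (ii).} The function $\ln b/b^2$ decreases for large $b$. If $b=o(\sqrt N)$, the first term of (\ref{eq:JN}) therefore dominates $\ln N$, and it also dominates the error term. Eqs.~(\ref{eq:pl}) and (\ref{eq:pu}) give (i). If $b\ge\eta\sqrt N$, then $J_N\le A\eta^{-2}\ln N+O_P(1)$, and (\ref{eq:pu}) gives (ii).

\emph{Part (iii).} Let $b\ge\sqrt{N\ln N}$. By (\ref{eq:D2}), $\sum_iD_i^2\le\frac12+o_P(1)$. Moreover $\sum_iD_i^3=o_P(1)$. So with high probability
\[
\sum_iD_i^2\le1,\qquad\max_iD_i\le s^2/2 .
\]
Fix such a target and put $x_i=mY_i=m-mD_i$. We show that $q(\mathbf x)$ is bounded below by a constant.

Let $Q$ be the product measure whose density with respect to the law of $\mathbf X$ is
\[
W=\prod_i\Bigl[1-\frac{mD_i}{s^2}(X_i-m)\Bigr].
\]
Each factor has mean one and is at least $1/2$. Under $Q$ the variable $X_i$ has mean $x_i$ and variance at least $s^2/2$. Furthermore
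\[
\av{W^2}=\prod_i(1+2AD_i^2)\le e^{2A}.
\]
For a unit vector $\mathbf u$ let $Z=\mathbf u\cdot(\mathbf X-\mathbf x)$. Then $\av Z_Q=0$ and $\av{Z^2}_Q\ge s^2/2$. Since $|X_i-x_i|\le1$, we also have $\av{Z^4}_Q\le3$. The H\"older and Cauchy--Schwarz inequalities give
\[
\frac{\av{Z^2}_Q^3}{\av{Z^4}_Q}\le\av{|Z|}_Q^2=4\av{\max(Z,0)}_Q^2\le4\av{Z^2}_Q\,Q(Z\ge0).
\]
Hence $Q(Z\ge0)\ge s^4/48$. Finally $Q(Z\ge0)^2\le\av{W^2}\Pr(Z\ge0)$, and so
\[
q(\mathbf x)\ge(s^4/48)^2e^{-2A}.
\]
This constant depends only on $a$. Eq.~(\ref{eq:HLO}) now gives (iii).

\begin{thebibliography}{99}
\bibitem{RAD} D. Lancet, E. Sadovsky and E. Seidemann, Proc. Natl. Acad. Sci. USA \textbf{90}, 3715 (1993).
\bibitem{CPLD} N. Caticha, J. E. Palo Tejada, D. Lancet and E. Domany, \emph{Computational capacity of an odorant discriminator: the linear separability of curves}, Neural Computation \textbf{14}, 2201 (2002); arXiv:cond-mat/0011112.
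\bibitem{Cover} T. M. Cover, IEEE Trans. Electron. Comput. \textbf{14}, 326 (1965).
\bibitem{Gardner} E. Gardner, J. Phys. A \textbf{21}, 257 (1988).
\bibitem{CLS} S. Chung, D. D. Lee and H. Sompolinsky, \emph{Classification and geometry of general perceptual manifolds}, Phys. Rev. X \textbf{8}, 031003 (2018).
\bibitem{BF} I. B\'ar\'any and Z. F\"uredi, \emph{On the shape of the convex hull of random points}, Probab. Theory Relat. Fields \textbf{77}, 231 (1988).
\bibitem{GT} A. N. Gorban and I. Y. Tyukin, \emph{Stochastic separation theorems}, Neural Networks \textbf{94}, 255 (2017).
\bibitem{GGMT} B. Grechuk, A. N. Gorban, E. Mirkes and I. Y. Tyukin, \emph{One-shot separation theorems}, arXiv:2612.31976.
\bibitem{DFM} M. E. Dyer, Z. F\"uredi and C. McDiarmid, \emph{Volumes spanned by random points in the hypercube}, Random Struct. Algorithms \textbf{3}, 91 (1992).
\bibitem{GG} D. Gatzouras and A. Giannopoulos, \emph{Threshold for the volume spanned by random points with independent coordinates}, Israel J. Math. \textbf{169}, 125 (2009).
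\bibitem{Pafis1} M. Pafis, \emph{Threshold for the expected measure of the convex hull of random points with independent coordinates}, arXiv:2303.02465.
\bibitem{BP1} S. Brazitikos and M. Pafis, \emph{Discrete log-concavity and threshold phenomena for atomic measures}, arXiv:2601.15444.
\bibitem{Pafis2} M. Pafis, \emph{Cram\'er transform, half-space depth and threshold phenomena for convex bodies}, arXiv:2608.29972.
\bibitem{HLO} S. Hayakawa, T. Lyons and H. Oberhauser, \emph{Estimating the probability that a given vector is in the convex hull of a random sample}, Probab. Theory Relat. Fields \textbf{185}, 705 (2023); arXiv:2101.04250.
\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13}, 1251 (1963).
\bibitem{Hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{BC} S. Brazitikos and G. Chasapis, \emph{Sharp estimates for the Cram\'er transform of log-concave measures and geometric applications}, arXiv:2405.07253.
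\bibitem{BP2} S. Brazitikos and M. Pafis, \emph{Many facets in random polytopes from product and log-concave measures}, arXiv:2608.26692.
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. \textbf{9}, 586 (1981).
\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{96}, 12506 (1999).
\bibitem{brain} I. Y. Tyukin, A. N. Gorban, C. Calvo, J. Makarova and V. A. Makarov, \emph{High-dimensional brain: a tool for encoding and rapid learning of memories by single neurons}, arXiv:1710.11227.
\end{thebibliography}

\end{document}
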